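\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Strict conformally invariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformally equivariant quantization of Duval, Lecomte and Ovsienko applies to polynomial symbols and yields a formal star-product. We construct its analytic counterpart. For $n\geq2$ there is a unique bounded, conformally equivariant map from $L^2(T^*S^n)$ to the Hilbert--Schmidt operators on half-densities with the correct classical limit. It is an explicit integral over a unipotent conjugacy class, it satisfies a Moyal identity, and its analytic continuation to polynomials is the Duval--Lecomte--Ovsienko map. It also has a non-local anomaly of order $\hbar$, which the formal theory does not see. We remove this anomaly and obtain a strict quantization of $T^*S^n$ that is exactly equivariant under $\mathrm{O}(n+1,1)$. Consequently, the cotangent bundle of every closed Riemannian manifold has a strict quantization that depends only on the conformal class of the metric.
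\end{abstract}

\section{Introduction}

The purpose of this article is to turn conformally invariant quantization into a correspondence between functions and Hilbert space operators, valid at each fixed value of $\hbar$.

Duval and Ovsienko \cite{DO} proposed to fix the ordering problem on $T^*M$ by conformal symmetry, in order to connect geometric quantization with deformation quantization. They treated quadratic symbols. Polynomials of any degree are now well understood, in the flat case \cite{DLO,Mic} and in the curved case \cite{MR,CS}, and on half-densities they lead to a formal star-product \cite{DLO,DEO}. These constructions proceed degree by degree in the momenta. They assign no operator to a localized observable, such as a compactly supported function on phase space. The usual remedies, a cutoff near the diagonal or a Borel summation, break the symmetry.

Let $M$ be a closed manifold of dimension $n$ and $\cH$ its Hilbert space of half-densities. Let $\cS(T^*M)$ be the Poisson algebra of smooth functions that decrease rapidly along the fibers, with all their derivatives. Following Rieffel and Landsman \cite{Rie,Lan}, we call \emph{strict quantization} a family of linear maps $Q_\hbar$, $0<\hbar\leq1$, from $\cS(T^*M)$ to the compact operators on $\cH$, such that $Q_\hbar(\bar a)=Q_\hbar(a)^*$, the operator $Q_\hbar(a)$ is norm continuous in $\hbar$, and, as $\hbar\to0$,
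\begin{gather}
\|Q_\hbar(a)\|\to\sup|a|,\qquad
\|Q_\hbar(a)Q_\hbar(a')-Q_\hbar(aa')\|\to0,\label{RvN}\\
\Big\|\frac i\hbar[Q_\hbar(a),Q_\hbar(a')]-Q_\hbar(\{a,a'\})\Big\|\to0.\label{Dirac}
\end{gather}
We write $G=\mathrm{O}(n+1,1)/\{\pm1\}$ for the conformal group of $S^n$, and $\pi$ for its unitary action on half-densities.

\begin{thm}\label{ThmStrict}
Let $n\geq2$.

(i) There is a strict quantization of $T^*S^n$ such that
$$Q_\hbar(g\cdot a)=\pi(g)\,Q_\hbar(a)\,\pi(g)^{-1}$$
for all $g\in G$ and all $\hbar$. Each $Q_\hbar$ has dense range in the compact operators.

(ii) To every closed connected $n$-manifold $M$ with a Riemannian conformal structure one can attach a strict quantization of $T^*M$, in such a way that every conformal diffeomorphism $M\to M'$ intertwines the two quantizations.
\end{thm}

The difficulty lies entirely in (i). Every other conformal class contains a canonical metric, whereas $G$ preserves neither a metric nor a connection on $S^n$, and acts non-properly on phase space.

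Theorem \ref{ThmStrict} rests on a conformal analogue of the Weyl calculus. Put $a_\hbar(x,\xi)=a(x,\hbar\xi)$, and let $\Op_\hbar$ be the Weyl quantization of the round metric (Section \ref{SecWeyl}). We equip $T^*S^n$ with the measure $(2\pi)^{-n}dx\,d\xi$.

\begin{thm}\label{ThmWeyl}
Let $n\geq2$. There is a unique bounded $G$-equivariant operator
$$\cQ:L^2(T^*S^n)\longrightarrow\HS(\cH)$$
such that $\hbar^{n/2}\|\cQ(a_\hbar)-\Op_\hbar(a)\|_{\HS}\to0$ for all $a\in\cS(T^*S^n)$. It is given by the formula (\ref{DefQ}), and it satisfies $\cQ(\bar a)=\cQ(a)^*$ and the Moyal identity
\begin{equation}\label{Moyal}
\cQ\,\cQ^*=2\,\mathrm{Id}.
\end{equation}
\end{thm}

The same formula makes sense for symbols that are homogeneous of complex degree.

\begin{thm}\label{ThmPoly}
Let $P$ be a fiberwise homogeneous polynomial of degree $k$ on $T^*S^n$. The operators $\cQ(|\xi|^{-s-k}P)$, defined for $0<\Re s<n/2$, continue meromorphically in $s$ and are regular at $s=-k$. Their value there is the conformally equivariant quantization of \cite{DO,DLO} on half-densities, applied to $P(x,-i\xi)$.
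\end{thm}

One might expect to obtain Theorem \ref{ThmStrict} by setting $Q_\hbar(a)=\cQ(a_\hbar)$. We will see in Section \ref{SecAnomaly} that this violates (\ref{Dirac}). A correction is needed, and it is spread over an increasing number of scales.

\begin{rmk}
Equivariant non-formal quantizations are known in other settings: for isometry groups \cite{Lan}, for K\"ahlerian Lie groups \cite{BG}, and for semisimple coadjoint orbits \cite{Sch}. The calculi of \cite{PU,DP,Mol} also act on principal series, but their phase space is a semisimple orbit, that is, a space of pairs of points. Here the phase space is the cotangent bundle, whose open orbit is nilpotent.
\end{rmk}

\begin{rmk}
Several ingredients come from harmonic analysis. On homogeneous symbols our kernels are the conformal three-point kernels of \cite{DMP}, and we use the decomposition of $\pi\otimes\pi$ proved there. Singularities of such kernels are known to produce covariant bidifferential operators \cite{BC}. The way we deduce an $L^2$ identity from asymptotics follows Bernstein's idea, as developed in \cite{SV,DKKS}; Theorem \ref{ThmWeyl} can be viewed as an explicit Bernstein morphism. To our knowledge, the estimates in operator norm, the anomaly and its removal, and the link with \cite{DLO} are new.
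\end{rmk}

The paper is organized as follows. Section \ref{SecBasic} fixes the notation. The quantization maps are defined in Section \ref{SecFormulae} and illustrated in Section \ref{SecAppl}. Sections \ref{SecMult} and \ref{SecKernel} contain the computation and the estimate on which everything depends. The main theorems are proved in Section \ref{SecProofs}.

\section{Operators and symbols}\label{SecBasic}

\subsection{Notation}

We denote by $\|a\|_N$ an increasing family of seminorms defining $\cS(T^*M)$. For $w\in\bbR^n\setminus\{0\}$ we put $w^*=w/|w|^2$. Our conventions are $\hat f(p)=\int e^{-ip\cdot w}f(w)\,dw$, $D=-i\partial$ and $\{\xi_j,x^j\}=1$. In a chart we write
$$\check a(x,v)=(2\pi)^{-n}\int e^{iv\cdot\xi}a(x,\xi)\,d\xi .$$
A spherical harmonic $Y$ of degree $\ell$ is regarded as a function of degree zero on $\bbR^n\setminus\{0\}$. Bochner's formula \cite{Ste} reads
\begin{equation}\label{Bochner}
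\widehat{|v|^{s-n}Y}=\gamma_\ell(s)\,|\xi|^{-s}Y,\qquad
\gamma_\ell(s)=(-i)^\ell\pi^{n/2}2^s\,
\frac{\Gamma(\frac{s+\ell}2)}{\Gamma(\frac{n-s+\ell}2)} .
\end{equation}

\subsection{The Weyl calculus of a metric}\label{SecWeyl}

Let $(M,\mathrm g)$ be closed, with injectivity radius $r_0$. Fix once and for all a smooth even function $\chi$, equal to $1$ near $0$ and supported in $(-1,1)$. The kernel of $\Op_\hbar(a)$, relative to the Riemannian volume, takes at the pair $(\exp_m\frac w2,\exp_m(-\frac w2))$ the value
$$\chi(|w|/r_0)\,(2\pi\hbar)^{-n}\int_{T_m^*M}e^{i\langle\xi,w\rangle/\hbar}a(m,\xi)\,d\xi,$$
and it vanishes at pairs farther apart than $r_0$. This is a strict quantization, natural under isometries. We use the following standard facts \cite{Lan,Zwo}:
\begin{gather}
\|\Op_\hbar(a)\|\leq C\sup|a|+C\hbar^{1/2}\|a\|_N,\qquad
\hbar^{n/2}\|\Op_\hbar(a)\|_{\HS}\to\|a\|_{L^2},\label{W1}\\
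\Big\|\frac i\hbar[\Op_\hbar(a),\Op_\hbar(a')]-\Op_\hbar(\{a,a'\})\Big\|
\leq C\hbar\,\|a\|_N\|a'\|_N .\label{W2}
\end{gather}

\subsection{The conformal transformation attached to a covector}

For $\zeta=(x,\xi)\in T^*S^n$ there is a unique $u_\zeta\in G$ that fixes $x$, has identity differential at $x$, and whose conformal factor has logarithmic derivative $-2\xi$ at $x$. These conditions do not depend on the metric in the class, so $g\,u_\zeta\,g^{-1}=u_{g\zeta}$. In a stereographic chart,
$$(u_\zeta(y)-x)^*=(y-x)^*+\xi .$$
Thus $u_\zeta$ is the translation by $\xi$ in the chart $w=(y-x)^*$, which sends $x$ to infinity.

For a function $b$ on $T^*S^n$ we set
\begin{equation}\label{DefU}
U(b)=\int_{T^*S^n}b(\zeta)\,\pi(u_\zeta)\,dx\,d\xi .
\end{equation}
The map $U$ is $G$-equivariant. To find its kernel, replace the variable $\xi$ by $z=u_\zeta^{-1}(y)$. Then $d\xi=|z-x|^{-2n}dz$, and $u_\zeta^{-1}$ has conformal factor $|z-x|^2/|y-x|^2$ at $y$. Therefore
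\begin{equation}\label{Kernel}
U(b)(y,z)=\int_{\bbR^n}b(x,\xi_x)\,\rho^{-n}\,dx,
\end{equation}
where, here and below,
$$v=y-z,\quad\rho=|x-y|\,|x-z|,\quad\xi_x=(y-x)^*-(z-x)^*,\quad|\xi_x|=|v|/\rho .$$
If $|b|\leq C|\xi|^{-\sigma}$ for the round metric, with $0<\sigma<n/2$, the kernel is $O(d(y,z)^{\sigma-n})$. In that case (\ref{DefU}) converges weakly on smooth half-densities and defines a bounded operator.

\section{Explicit formul{\ae} for the quantization map}\label{SecFormulae}

\subsection{Symbols with constant coefficients}

The map $U$ is not yet a quantization, since $U(b)\neq b(D)$ when $b$ depends on $\xi$ alone. The discrepancy is measured by the functions
\begin{equation}\label{Defm}
m_\ell(s)=\frac{i^\ell\,2^{s+1-n}}{\pi^n}\,
\frac{\Gamma(n-s-1)}{\Gamma(\frac n2-s)}\,
\frac{\Gamma(\frac{s+\ell+1}2)\,\Gamma(\frac{n-s+\ell}2)^2}
{\Gamma(\frac{s+\ell}2)^2\,\Gamma(\frac{n-s+\ell-1}2)} .
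\end{equation}

\begin{pro}\label{ProFrozen}
Let $b=|\xi|^{-s}Y(\xi)$ on $T^*\bbR^n$, where $Y$ is a spherical harmonic of degree $\ell$ and $0<\Re s<n/2$. Then $m_\ell(s)\,U(b)=b(D)$.
\end{pro}

The proof is given in Section \ref{SecMult}.

\subsection{The map $\cQ$}

Let $a\in\cS(T^*S^n)$. On each fiber, write $\xi=r\omega$ with $|\omega|=1$, and let $a_\ell$ be the component of $a$ of degree $\ell$ in $\omega$. For $0<\sigma\leq n/2$ put
\begin{equation}\label{DefM}
\begin{split}
\tilde a_\ell(x,s,\omega)&=\int_0^\infty a_\ell(x,r\omega)\,r^{s-1}dr,\\
\cM a(x,r\omega)&=\sum_{\ell\geq0}\frac1{2\pi i}\int_{\Re s=\sigma}m_\ell(s)\,\tilde a_\ell(x,s,\omega)\,r^{-s}ds .
\end{split}
\end{equation}
On a fiber, $\cM$ commutes with the orthogonal group and with dilations. It therefore depends only on the conformal structure, and it commutes with $G$ and with $a\mapsto a_\hbar$.

\begin{defi}
For $a\in\cS(T^*S^n)$ we set
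\begin{equation}\label{DefQ}
\cQ(a)=U(\cM a)=\int_{T^*S^n}(\cM a)(\zeta)\,\pi(u_\zeta)\,dx\,d\xi .
\end{equation}
For a symbol $b$ homogeneous of degree $-s$, and of pure degree $\ell$ in $\omega$, we set accordingly $\cQ(b)=m_\ell(s)U(b)$.
\end{defi}

The map $\cQ$ is $G$-equivariant. We have $U(b)^*=U(\bar b(x,-\xi))$ and $m_\ell(\bar s)=(-1)^\ell\,\overline{m_\ell(s)}$, so $\cQ(\bar a)=\cQ(a)^*$.

\subsection{The classical limit}

The accuracy of $\cQ$ is governed by a single moment of the spherical mean $a_0$, namely
\begin{equation}\label{Defmu}
\mu(a)(x)=\int_0^\infty\big(a_0(x,r)-a(x,0)\big)\,\frac{dr}{r^2}.
\end{equation}

\begin{thm}\label{ThmEst}
Let $a\in\cS(T^*S^n)$, $0<\hbar\leq1$ and $E_\hbar(a)=\cQ(a_\hbar)-\Op_\hbar(a)$. The following estimates hold, with $C$ and $N$ independent of $a$ and $\hbar$.

(i) $\hbar^{n/2}\|E_\hbar(a)\|_{\HS}\leq C\hbar^{3/2}\|a\|_N$.

(ii) For each $\theta\in(0,1)$, one has $\|E_\hbar(a)\|\leq C\hbar^\theta\|a\|_N$.

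(iii) If $\mu(a)=0$, the same estimate holds for each $\theta\in(1,2)$.
\end{thm}

We prove this theorem in Section \ref{SecKernel}.

\subsection{The strict quantization}

For $L\geq e$, define
\begin{equation}\label{DefaL}
a^L(x,\xi)=a(x,\xi)-\frac1{\log L}\int_1^La_0(x,\lambda\xi)\,\frac{d\lambda}{\lambda^2}.
\end{equation}
The map $a\mapsto a^L$ commutes with $G$. Replacing $a_0(x,\xi)$ by $a_0(x,\lambda\xi)$ multiplies $\mu$ by $\lambda$, so $\mu(a^L)=0$. The quantization of Theorem \ref{ThmStrict}(i) is
\begin{equation}\label{DefStrict}
Q_\hbar(a)=\cQ\big((a^L)_\hbar\big),\qquad L=e+|\log\hbar| .
\end{equation}

\section{Applications}\label{SecAppl}

The two examples below also provide independent checks of the constants.

\subsection{The geodesic flow}

Let $|\xi|$ be the norm of the unit round sphere. The operator $\cQ(|\xi|^{-s})$ commutes with rotations, so the constant half-density is an eigenvector. In a stereographic chart this half-density is $2^{n/2}(1+|w|^2)^{-n/2}$. Its Fourier transform is $2^{n/2+1}\pi^{n/2}K_0(|p|)/\Gamma(\frac n2)$, where $K_0$ is the Bessel function. Formula (\ref{Ix}) below, together with
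$$\int_0^\infty K_0(t)^2\,t^{s-1}dt=2^{s-3}\,\Gamma(\tfrac s2)^4/\Gamma(s),$$
gives the eigenvalue
\begin{equation}\label{Ground}
\varepsilon(s)=\frac{\Gamma(\frac{n-s}2)^4}{\Gamma(\frac n2)^3\,\Gamma(\frac n2-s)} .
\end{equation}
At $s=-2$ we get $n^3/(4(n+2))$. This is the value, for $R=n(n-1)$, of the potential in the quantum Hamiltonian
$$-\Delta+\frac{n^2}{4(n-1)(n+2)}\,R$$
of \cite{DO}. The curvature coefficient of that operator is thus forced by the uniqueness in Theorem \ref{ThmWeyl}.

\subsection{Wigner functions}

For an operator $K$, the function $\cQ^*K$ plays the role of a Wigner function. By (\ref{Moyal}), its squared norm is $2\|K\|_{\HS}^2$. For the projector onto the constants, (\ref{Ground}) turns this identity into
$$\frac{\Gamma(n)}{4\pi}\int_{\bbR}|\varepsilon(\tfrac n2+i\nu)|^2\,d\nu=2 .$$
This is the de Branges--Wilson integral \cite{Wil} with its four parameters equal to $n/4$.

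\subsection{A non-local anomaly}\label{SecAnomaly}

\begin{pro}\label{ProAnomaly}
The family $a\mapsto\cQ(a_\hbar)$ satisfies (\ref{RvN}) but not (\ref{Dirac}).
\end{pro}

\begin{proof}
The first assertion follows from Theorem \ref{ThmEst}(ii).

Take two balls $V,V'\subset\bbR^n$ with disjoint closures. Let $a$ be a symbol supported over $V$ with $\mu(a)\geq0$ and $\mu(a)\not\equiv0$. By Lemma \ref{Lemb}(ii) below and (\ref{Kernel}), for $y,z$ in a compact set disjoint from $\overline V$, the kernel of $\cQ(a_\hbar)$ is $\hbar A(y,z)+O(\hbar^{3/2})$, where
$$A(y,z)=\kappa\,|y-z|\int\mu(a)(x)\,\rho^{-n-1}dx$$
and $\kappa$ is real and non-zero.

Let $a'=\varphi(x)h(|\xi|)$, where $\varphi\in C_c^\infty(V')$ is real and equal to $1$ on an open set, and $h$ is a real even Schwartz function with $h(0)=1$ and $\mu(a')=0$. Then $\{a,a'\}=0$ and $\cQ(a'_\hbar)=\Op_\hbar(a')+O(\hbar^{3/2})$.

Choose non-zero test functions $f,f'\geq0$ supported away from $\overline V$, with $\varphi f=f$ and $\varphi f'=0$. We have $\Op_\hbar(a')f\to f$ and $\Op_\hbar(a')f'\to0$. Both vectors are $O(\hbar^\infty)$ outside small neighborhoods of the supports of $f$ and $f'$. Hence
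$$\hbar^{-1}\big\langle[\cQ(a_\hbar),\cQ(a'_\hbar)]f,f'\big\rangle\to\langle Af,f'\rangle\neq0 .\qedhere$$
\end{proof}

The anomaly comes from the pole of $m_0$ at $s=-1$, that is, from symbols proportional to $|\xi|$. These are not polynomials, which is why the formal theory misses it.

\section{The multiplier}\label{SecMult}

\subsection{Proof of Proposition \ref{ProFrozen}}

By linearity we may take $Y(\xi)=(\mathbf e\cdot\xi)^\ell/|\xi|^\ell$, with $\mathbf e\in\mathbb C^n$ and $\mathbf e\cdot\mathbf e=0$. Put $2\alpha=n-s-\ell$. Then (\ref{Kernel}) becomes
$$U(b)(y,z)=|v|^{-s-\ell}\int F_\alpha\,dx,\qquad F_\alpha=\rho^{-2\alpha}(\mathbf e\cdot\xi_x)^\ell .$$
Write $(\alpha)_j=\Gamma(\alpha+j)/\Gamma(\alpha)$. Since $\mathbf e$ is isotropic,
$$(\mathbf e\cdot\partial_w)^j|w|^{-2\alpha}=(-2)^j(\alpha)_j\,(\mathbf e\cdot w^*)^j\,|w|^{-2\alpha}.$$
The binomial formula then gives
\begin{equation}\label{Falpha}
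F_\alpha=(-2)^{-\ell}\sum_{j=0}^\ell\binom\ell j
\frac{(\mathbf e\cdot\partial_y)^{\ell-j}(-\mathbf e\cdot\partial_z)^j}{(\alpha)_{\ell-j}(\alpha)_j}\,\rho^{-2\alpha}.
\end{equation}

Fix $y\neq z$. As a distribution in $x$, $F_\alpha$ is meromorphic in $s$, and it is $O(|x|^{2\Re s-2n})$ at infinity. So $\int F_\alpha\,dx$ is meromorphic for $\Re s<n/2$, and we may compute it in the strip $n/4<\Re\alpha<n/2$. There the Riesz composition formula holds:
$$\int\rho^{-2\alpha}dx=\pi^{n/2}\,
\frac{\Gamma(\frac n2-\alpha)^2\,\Gamma(2\alpha-\frac n2)}{\Gamma(\alpha)^2\,\Gamma(n-2\alpha)}\,|v|^{n-4\alpha}.$$
We apply to it the differential operator in (\ref{Falpha}), noting that $\partial_y=-\partial_z=\partial_v$ on functions of $v$. Vandermonde's identity gives
$$\sum_{j=0}^\ell\binom\ell j\frac1{(\alpha)_{\ell-j}(\alpha)_j}
=\frac{(2\alpha+\ell-1)_\ell}{(\alpha)_\ell^2}.$$
We obtain $U(b)(y,z)=k_\ell(s)\,|v|^{s-n}Y(v)$, with
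$$k_\ell(s)=\pi^{n/2}\,
\frac{\Gamma(\frac n2-s)\,(n-s-1)_\ell\,\Gamma(\frac{s+\ell}2)^2}
{\Gamma(s+\ell)\,\Gamma(\frac{n-s+\ell}2)^2}.$$
By (\ref{Bochner}), $U(b)=k_\ell(s)\gamma_\ell(s)\,b(D)$. The duplication formula, applied to $\Gamma(s+\ell)$ and to $\Gamma(n-s+\ell-1)$, shows that $m_\ell k_\ell\gamma_\ell=1$. \qed

\subsection{The function $\cM a$}

We record three properties of (\ref{Defm}), for $n\geq2$.

(a) In the half-plane $\Re s\leq n/2$, the only poles of $m_\ell$ are simple poles at $s=-\ell-1-2j$, $j\geq0$. The residue $\kappa$ of $m_0$ at $-1$ is real and non-zero.

(b) The function $m_\ell$ has double zeros at $s=-\ell-2j$, $j\geq0$.

(c) On closed substrips of $-2<\Re s\leq n/2$, away from the pole of $m_0$ at $-1$, one has $|m_\ell(s)|\leq C(1+|s|+\ell)^N$.

The first two are read off the formula. For (c), pair the Gamma factors of the numerator with those of the denominator. In each pair the imaginary parts of the arguments agree up to sign, and the real parts differ by a bounded amount. Stirling's formula then applies.

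\begin{lem}\label{Lemb}
Let $a\in\cS(T^*S^n)$ and $b=\cM a$. The following hold in any stereographic chart, locally uniformly in $x$, with constants bounded by a seminorm of $a$.

(i) For $-1<\sigma\leq n/2$, one has $|\partial_x^\alpha\partial_\xi^\beta b|\leq C|\xi|^{-\sigma-|\beta|}$.

(ii) For $1<\theta<2$, one has $b=\kappa\,\mu(a)\,|\xi|+O(|\xi|^\theta)$.

(iii) If $\mu(a)=0$, then (i) holds for $-2<\sigma\leq n/2$, and
\begin{equation}\label{Moment}
\int_{\bbR^n}b(x,-\hbar\eta^*)\,\eta\,|\eta|^{-n}d\eta=0 .
\end{equation}

(iv) For every $x_0$ and every $y\neq z$,
\begin{equation}\label{Frozen}
\int_{\bbR^n}b(x_0,\hbar\xi_x)\,\rho^{-n}dx=\hbar^{-n}\check a(x_0,v/\hbar).
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde a=\sum\tilde a_\ell$. Two integrations by parts give
$$s(s+1)\,\tilde a=\int_0^\infty\partial_r^2a(x,r\omega)\,r^{s+1}dr .$$
The right side is holomorphic for $\Re s>-2$, smooth in $(x,\omega)$, and rapidly decreasing in $\Im s$. Hence $\tilde a_\ell$ decreases rapidly in $(\Im s,\ell)$.

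The residues of $\tilde a$ at $0$ and $-1$ are $a(x,0)$ and $\omega\cdot\partial_\xi a(x,0)$. So the only poles in this half-plane are those of $\tilde a_0$ at $0$ and of $\tilde a_1$ at $-1$. Moreover, $\tilde a_0(x,-1)=\mu(a)(x)$.

By (a) and (b), the products $m_\ell\tilde a_\ell$ are holomorphic for $-2<\Re s\leq n/2$, with one exception: $m_0\tilde a_0$ has a simple pole at $-1$, with residue $\kappa\mu(a)$. By (c) we may move the contour in (\ref{DefM}). This gives (i), (ii) and the bounds in (iii).

After the change of variables $\xi=-\hbar\eta^*$, the integral (\ref{Moment}) is a multiple of $\int_{S^{n-1}}m_1\tilde a_1\,\omega\,d\omega$ at $s=-1$. It vanishes because $m_1$ has a double zero there and $\tilde a_1$ has at most a simple pole.

For (iv), take $0<\sigma<n/2$ in (\ref{DefM}). All sums and integrals then converge absolutely. Apply Proposition \ref{ProFrozen} to each homogeneous component, and conclude by Mellin inversion.
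\end{proof}

\section{Estimates for the kernel}\label{SecKernel}

We now prove Theorem \ref{ThmEst}. All constants are bounded by a seminorm of $a$.

Given two distinct points of $S^n$, rotate them so that, in the standard stereographic chart,
$$y=v/2,\qquad z=-v/2,\qquad|v|\leq2 .$$
The rotations form a compact group, so the estimates below are uniform. The length $|v|$ is comparable to the spherical distance, and the round volume is comparable to Lebesgue measure on the unit ball. Let $K$ be the kernel of $\cQ(a_\hbar)$, and put
$$K_0=\tfrac12\hbar^{-n}\big(\check a(y,v/\hbar)+\check a(z,v/\hbar)\big).$$

\subsection{The leading term}

The midpoint of $y$ and $z$ is $0$. The geodesic displacement between them is $v+O(|v|^3)$, and the volume density at $y$ and $z$ differs from its value at $0$ by $O(|v|^2)$. By Taylor's formula, $K_0$ differs from the kernel of $\Op_\hbar(a)$ by
$$O\big(\hbar^{-n}|v|^2(1+|v|/\hbar)^{-N}\big)$$
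for every $N$. A kernel of this size has operator norm $O(\hbar^2)$, by Schur's test, and Hilbert--Schmidt norm $O(\hbar^{2-n/2})$.

Theorem \ref{ThmEst} therefore follows from the next proposition. For (i), take $\sigma=(n-3)/2$; the right side of (\ref{Main}) is then square integrable. For (ii) and (iii), take $\sigma=-\theta$ and use Schur's test.

\subsection{The remainder}

\begin{pro}
For $-1<\sigma<\frac n2-1$, one has
\begin{equation}\label{Main}
|K-K_0|\leq C\,\hbar^{-\sigma}\,|v|^{\sigma+2-n}.
\end{equation}
If $\mu(a)=0$, this also holds for $-2<\sigma<-1$.
\end{pro}

\begin{proof}
Let $b=\cM a$. The reflection $x\mapsto-x$ preserves both $\xi_x$ and $\rho$. By (\ref{Kernel}) and (\ref{Frozen}),
\begin{equation}\label{Diff}
K-K_0=\frac12\int_{\bbR^n}B(x,\hbar\xi_x)\,\rho^{-n}dx,
\end{equation}
where
$$B(x,\xi)=b(x,\xi)+b(-x,\xi)-b(y,\xi)-b(z,\xi).$$

\emph{The region $|x|\geq2$.} Here $\rho$ is comparable to $|x|^2$, and the round norm of the covector $\xi_x$ at $\pm x$ is comparable to $|v|$. Lemma \ref{Lemb} gives
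$$|B(x,\hbar\xi_x)|\leq C(\hbar|v|)^{-\sigma}(1+|x|^{2\sigma}).$$
This region thus contributes $O((\hbar|v|)^{-\sigma})$. That is bounded by the right side of (\ref{Main}), since $\sigma<\frac n2-1$.

\emph{The region $|x|\leq2$.} The points $y,x,z,-x$ are the vertices of a parallelogram with sides $|x-y|$ and $|x-z|$. So $B$ is a mixed second difference of $b$, and $|B(x,\xi)|\leq C\rho\,|\xi|^{-\sigma}$. The integrand of (\ref{Diff}) is therefore at most
\begin{equation}\label{Integrand}
C\,\hbar^{-\sigma}|v|^{-\sigma}\rho^{\sigma+1-n}.
\end{equation}
For $-1<\sigma<\frac n2-1$, the integral of $\rho^{\sigma+1-n}$ over $\bbR^n$ converges, and by scaling it equals $C|v|^{2\sigma+2-n}$. This proves the first assertion.

Now let $\mu(a)=0$ and $-2<\sigma<-1$. The bound (\ref{Integrand}) remains valid, and it still suffices outside the two balls of radius $|v|/4$ centered at $y$ and $z$. By symmetry, it remains to treat the first ball.

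Write $x=y+\eta$ with $|\eta|\leq|v|/4$, so that $-x=z-\eta$. Then
$$B(x,\xi)=\eta\cdot V(\xi)+O(|\eta|^2|\xi|^{-\sigma}),\qquad
V(\xi)=\partial_xb(y,\xi)-\partial_xb(z,\xi),$$
and $|V|+|\xi|\,|\partial_\xi V|\leq C|v|\,|\xi|^{-\sigma}$. Furthermore,
$$|\xi_x+\eta^*|\leq\frac4{3|v|}\leq\frac{|\eta^*|}3,\qquad
\rho^{-n}=|\eta|^{-n}|v|^{-n}\big(1+O(|\eta|/|v|)\big).$$
Consequently,
$$B(x,\hbar\xi_x)\,\rho^{-n}=|v|^{-n}|\eta|^{-n}\,\eta\cdot V(-\hbar\eta^*)
+O\big(\hbar^{-\sigma}|v|^{-n}|\eta|^{\sigma+2-n}\big).$$
Since $\sigma>-2$, the error term integrates over the ball to $O(\hbar^{-\sigma}|v|^{\sigma+2-n})$.

By (\ref{Moment}), differentiated in $x$, the main term has integral zero over $\bbR^n$. Its integral over the ball is therefore bounded by its absolute integral over the complement, that is, by
$$C\hbar^{-\sigma}|v|^{1-n}\int_{|\eta|\geq|v|/4}|\eta|^{\sigma+1-n}d\eta
=C'\hbar^{-\sigma}|v|^{\sigma+2-n}.$$
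The last integral converges because $\sigma<-1$.
\end{proof}

\section{Proofs of the main results}\label{SecProofs}

\subsection{Two facts from representation theory}

Let $G_0$ be the identity component of $G$. The unitary dilations
$$D_ta(x,\xi)=e^{-nt/2}a(x,e^{-t}\xi)$$
commute with $G$. Spherical harmonics and the Mellin transform on the line $s=\frac n2+i\nu$ decompose $L^2(T^*S^n)$ as
$$\bigoplus_{\ell\geq0}\int_{\bbR}^\oplus\pi_{\ell,\nu}\,d\nu .$$
Here $\pi_{\ell,\nu}$ is the unitary principal series induced from the harmonics of degree $\ell$, and $D_t$ acts on it by $e^{i\nu t}$. Let $H_+$ and $H_-$ be the parts with $\nu>0$ and $\nu<0$. We use the following classical results, valid for $n\geq2$.

(F1) The $G_0$-module $H_+$ is multiplicity free, that is, its commutant is abelian. There is a unitary $G_0$-map $J:H_-\to H_+$ with $JD_t=D_{-t}J$. This expresses the irreducibility of the principal series for $\nu\neq0$, and the equivalences between them \cite{Kna}. (For $n=2$ and $\ell>0$, one first splits the harmonics into two characters of $\mathrm{SO}(2)$.)

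(F2) The $G_0$-module $\HS(\cH)\cong\pi\otimes\pi$ is unitarily equivalent to $H_+$. See \cite{DMP}, or \cite{Nai} for $n=2$; a general treatment is in \cite{AL}.

Let $T$ be a bounded operator on $H_+\oplus H_-$ commuting with $G_0$. By (F1), its diagonal blocks commute with $D_t$, while conjugation by $D_t$ multiplies its off-diagonal blocks by $e^{\pm2i\nu t}$. The Riemann--Lebesgue lemma gives, for $a=a_++a_-$,
\begin{equation}\label{RL}
\lim_{t\to\infty}\langle TD_ta,D_ta\rangle=\langle Ta_+,a_+\rangle+\langle Ta_-,a_-\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{ThmWeyl}}

Theorem \ref{ThmEst}(i) shows that $\cQ$ maps $\cS(T^*S^n)$ into $\HS(\cH)$ and has the required classical limit. With $\hbar=e^{-t}$ and (\ref{W1}), it also gives
\begin{equation}\label{Asym}
\lim_{t\to\infty}\|\cQ D_ta\|_{\HS}=\|a\|_{L^2},\qquad a\in\cS(T^*S^n).
\end{equation}

We first show that $\cQ$ is closable. Let $K$ be a smooth kernel supported away from the diagonal. Then
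$$\langle\cQ a,K\rangle_{\HS}=\int\cM a\cdot\overline{RK}\,dx\,d\xi,\qquad
RK(x,\xi)=\int K(w+\xi,w)\,dw,$$
where $RK$ is computed in a chart sending $x$ to infinity. On the support of $K$, the distance between $w$ and $w+\xi$ is bounded below, and one of these two points stays bounded. Hence $RK$ vanishes near $\xi=0$, and $\partial_\xi^\beta RK=O(|\xi|^{-n-|\beta|})$. The Plancherel theorem on the line $\Re s=n/2$, together with (c), gives $|\langle\cQ a,K\rangle|\leq C_K\|a\|_{L^2}$. So the adjoint of $\cQ$ is densely defined.

Denote the closure again by $\cQ$, and put $A=\cQ^*\cQ$. This is a positive self-adjoint operator commuting with $G_0$. Apply (\ref{RL}) to the bounded operator $T=\min(A,N)$. By (\ref{Asym}), its two diagonal blocks are at most $1$. Since $T\geq0$, it follows that $T\leq2$. As $N$ is arbitrary, $A\leq2$, and $\cQ$ is bounded.

Now apply (\ref{RL}) to $A$ itself. By (\ref{Asym}), the restrictions of $\cQ$ to $H_+$ and $H_-$ are isometries. By (F1) and (F2), each of them can be regarded as an isometry in an abelian von Neumann algebra, and is therefore unitary. This gives (\ref{Moyal}).

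Finally, let $\cQ'$ be another solution, and put $T=(\cQ-\cQ')^*(\cQ-\cQ')$. The left side of (\ref{RL}) vanishes on a dense subspace. So the diagonal blocks of the positive operator $T$ vanish, and $T=0$. \qed

\subsection{Proof of Theorem \ref{ThmStrict}(i)}

The maps (\ref{DefStrict}) are equivariant and commute with conjugation. By Theorem \ref{ThmWeyl}, $Q_\hbar(a)$ is Hilbert--Schmidt and depends continuously on $\hbar$. The map $a\mapsto a-a^L$ has norm at most
$$\int_1^\infty\lambda^{-2-n/2}d\lambda\leq\tfrac12$$
on $L^2$. So $a\mapsto a^L$ is invertible on $L^2$, and (\ref{Moyal}) shows that $Q_\hbar$ has dense range.

We claim that $a^L$ tends to $a$ uniformly with its first derivatives. Horizontal derivatives for the round metric commute with dilations and with the spherical mean. Hence $a-a^L$ and its horizontal derivatives are $O(1/\log L)$. The vertical derivatives satisfy
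$$|\partial_\xi(a-a^L)|\leq\frac1{\log L}\int_1^L|\partial_ra_0(x,\lambda|\xi|)|\,\frac{d\lambda}\lambda
\leq\frac1{\log L}\int_0^\infty|\partial_ra_0(x,r)|\,\frac{dr}r .$$
The last integral is bounded in $x$, because $\partial_ra_0=O(r)$. This proves the claim.

The Poisson bracket pairs horizontal with vertical derivatives. It follows that
\begin{equation}\label{Bracket}
\sup\big|\{a^L,a'^L\}-\{a,a'\}^L\big|=O(1/\log L).
\end{equation}

Each seminorm of $a^L$ grows at most polynomially in $L$, hence more slowly than any negative power of $\hbar$. Since $\mu(a^L)=0$, Theorem \ref{ThmEst}(iii) gives
\begin{equation}\label{Close}
\|Q_\hbar(a)-\Op_\hbar(a^L)\|=O(\hbar^{3/2}).
\end{equation}
By (\ref{W1}), $\|Q_\hbar(a)-\Op_\hbar(a)\|\to0$, which proves (\ref{RvN}). By (\ref{W2}) and (\ref{Close}),
$$\frac i\hbar[Q_\hbar(a),Q_\hbar(a')]-Q_\hbar(\{a,a'\})
=\Op_\hbar\big(\{a^L,a'^L\}-\{a,a'\}^L\big)+O(\hbar^{1/2}).$$
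The right side tends to zero in norm, by (\ref{W1}) and (\ref{Bracket}). This proves (\ref{Dirac}). \qed

\subsection{Proof of Theorem \ref{ThmStrict}(ii)}

If $M$ is conformally diffeomorphic to $S^n$, we transport (\ref{DefStrict}) to $M$. By (i), the result does not depend on the chosen diffeomorphism. In the other cases it suffices to select a metric in the class in a natural way, and to use its Weyl calculus.

For $n=2$, take the unique metric of constant curvature and unit area in the class.

For $n\geq3$, the Yamabe constant is strictly less than that of the sphere, by the theorems of Aubin and Schoen. The set of Yamabe minimizers of unit volume is then non-empty and $C^\infty$-compact \cite{LP}. The square roots of their volume forms are elements of $\cH$. They are bounded in every $C^k$ norm and uniformly positive, so their closed convex hull consists of smooth positive half-densities. This hull has a unique element of least norm. Its square is the volume form of a unique metric in the class, and we select that metric. \qed

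\subsection{Proof of Theorem \ref{ThmPoly}}

By linearity we may assume that $P$ has pure degree $\ell$ in $\omega$. Then $k-\ell$ is even and non-negative. Put $P_s=|\xi|^{-s-k}P$, and let $f,f'$ be smooth half-densities. We have
$$\langle\cQ(P_s)f,f'\rangle=m_\ell(s)\int_{S^n}I_x(s)\,dx,\qquad
I_x(s)=\int P_s(x,\xi)\,\langle\pi(u_{x,\xi})f,f'\rangle\,d\xi .$$
Use the chart $w=(y-x)^*$, in which $u_{x,\xi}$ is a translation, and write $P_s(x,\xi)=|\xi|^{-s}Y(\xi)$ there. By (\ref{Bochner}),
\begin{equation}\label{Ix}
I_x(s)=(2\pi)^{-n}\gamma_\ell(n-s)\int|p|^{s-n}\,Y(p)\,\hat f(p)\,\overline{\hat f'(p)}\,dp .
\end{equation}

\emph{Continuation.} In this chart $f(w)=|w|^{-n}F(w^*)$ for large $w$, where $F(\eta)$ is the value of $f$ at $x+\eta$ in the original chart. Expand $F$ at $0$ in terms $|\eta|^{2j}h_i(\eta)$, with $h_i$ a harmonic polynomial of degree $i$. Each term contributes $|w|^{-n-2j-2i}h_i(w)$ to $f$, and this exponent is a pole of (\ref{Bochner}). The Fourier transform of the term, cut off near $w=0$, is thus a multiple of $|p|^{2j}h_i(p)\log|p|$ plus a smooth function.

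It follows that, for any $N$,
$$\hat f(p)=A_f(p)\log|p|+B_f(p)$$
near $p=0$. Here $B_f$ is of class $C^N$, and $A_f$ is a polynomial whose part of degree $d$ depends only on the derivatives of order $d$ of $f$ at $x$. Away from $0$, the function $\hat f$ is smooth and rapidly decreasing.

The integral in (\ref{Ix}) therefore continues meromorphically in $s$, smoothly in $x$, with a pole of order at most three at $s=-k$. The coefficient of $(s+k)^{-3}$ depends only on $Y$ and on the part of degree $k$ of $A_f\overline{A_{f'}}$. On the other hand, $m_\ell(s)\gamma_\ell(n-s)$ has a triple zero at $-k$, by (b) and (\ref{Bochner}). So $m_\ell(s)I_x(s)$ is regular at $s=-k$. Its value is linear in $P(x,\cdot)$, and bidifferential of total order $k$ in $(f,f')$, with constant coefficients in a stereographic chart.

\emph{Equivariance.} A conformal change of the norm multiplies $P_s$ by $e^{(s+k)\psi(x)}$ for some function $\psi$, and so does not affect this value. The value is thus $G$-invariant. Integrating by parts, we obtain a local and conformally equivariant map $P\mapsto\cQ(P)$ into the differential operators of order at most $k$. The terms of $\cQ(P)$ that involve derivatives of the coefficients of $P$ have order less than $k$.

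\emph{Principal symbol.} It remains to treat a polynomial $P$ with constant coefficients on $\bbR^n$. Use the Euclidean norm, and take $f,f'\in C_c^\infty(\bbR^n)$. For $0<\Re s<n/2$, Proposition \ref{ProFrozen} gives
$$m_\ell(s)\int_{\bbR^n}I_x(s)\,dx=\langle P_s(D)f,f'\rangle .$$
The right side is holomorphic for $\Re s<n$. By (\ref{Kernel}), the integral of $I_x(s)$ outside a large ball is holomorphic for $\Re s<n/2$, so it is annihilated at $s=-k$ by the zero of $m_\ell$. Inside the ball we may continue under the integral sign. Hence $\cQ(P)=P(D)$.

By \cite[Theorem 3.1]{DLO}, there is exactly one $\mathrm o(n+1,1)$-equivariant isomorphism from polynomial symbols to differential operators on half-densities that preserves the principal symbol. Since $D=-i\partial$, the operator $\cQ(P)$ is the image of $P(x,-i\xi)$ under this isomorphism. \qed

\section{Conclusion and outlook}

On the sphere, the quantization of \cite{DO,DLO} is the polynomial part of a single integral transform, determined by conformal symmetry and by its classical limit. After the correction (\ref{DefaL}), this transform is a strict quantization, which acts on the Hilbert space of geometric quantization and respects the full conformal group exactly.

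Our results are confined to Riemannian signature. In signature $(p,q)$ the formula (\ref{DefU}) still makes sense, but the spherical harmonics must be replaced by harmonic analysis on hyperboloids. The kernel also becomes singular along the light cones, so the estimates of Section \ref{SecKernel} do not apply. We leave this case open.

For non-spherical manifolds, the construction of Theorem \ref{ThmStrict}(ii) is global in the metric, and we do not claim that it varies continuously as the conformal class approaches the round one. A uniform formula for positive Yamabe classes might come from replacing $|x-y|$ in (\ref{Kernel}) by a power of the Green function of the Yamabe operator. Finally, our rate of convergence in (\ref{Dirac}) is slow, and we do not know whether an equivariant strict quantization of $T^*S^n$ can achieve a power of $\hbar$.

\end{document}
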